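# Strong secrecy for the broadcast channel with confidential messages from a single lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto and Hayashi proved that the capacity region of the broadcast channel with confidential messages is the same under strong secrecy as under weak secrecy. The shortest existing proofs need two random-coding results, one for secrecy and one for decoding. We give a proof that needs only one: a random code of size $N$ conveys $\min\{\log N,\,nI\}$ nats, up to an exponentially small error. This follows from one application of Jensen's inequality to the codebook, and the theorem then follows from the chain rule. The proof quotes no coding theorem and also gives the Matsumoto–Hayashi leakage bound.

## 1. The theorem and its known proofs

Logarithms are natural, and alphabets are finite unless stated otherwise. Bold letters denote sequences of length $n$. A distribution evaluated on sequences means its $n$-fold product.

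Alice uses a memoryless channel $p(y,z|x)$. Bob receives $\mathbf Y$ and Eve receives $\mathbf Z$. Alice has independent uniform messages $K\in[N_0]$ (common) and $S\in[N_1]$ (secret), and her encoder may be stochastic. Bob must decode $(K,S)$, and Eve must decode $K$.

A pair $(R_0,R_1)$ is *achievable* if some sequence of codes has $\liminf \frac1n\log N_i\ge R_i$, error probability tending to zero, and

- $I(S;\mathbf Z)/n\to0$, for *weak secrecy*;
- $I(S;\mathbf Z)\to0$, for *strong secrecy*.

Each capacity region is the closure of the corresponding set of achievable pairs.

For a Markov chain $U\to V\to X\to(Y,Z)$, write
$$
m=\min\{I(U;Y),I(U;Z)\},\qquad a=I(V;Y|U),\qquad b=I(V;Z|U).
$$

**Theorem** (weak secrecy: Csiszár–Körner [2]; strong secrecy: Matsumoto–Hayashi [3]). *Both capacity regions equal the closure of the set of pairs that satisfy, for some such chain,*
$$
0\le R_0\le m,\qquad 0\le R_1\le a-b. \tag{1}
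$$

Strong secrecy implies weak secrecy, so the converse is that of [2]. The contribution of [3] is that (1) is achievable with strong secrecy, and with exponentially small leakage.

### Previous proofs

*Privacy amplification.* Following Csiszár [4], the proof in [3] attaches the inverse of a universal hash function to a superposition code. It uses a privacy amplification theorem, two properties of Gallager's function, and the coding theorem for superposition codes. See also [5, Theorem 17.13].

*Resolvability.* Hayashi [6] obtained wiretap secrecy from a soft-covering lemma. Bloch and Laneman [7], Watanabe and Oohama [8], and Hayashi and Matsumoto [9] developed this route for the broadcast channel. The simplest version I know is that of Hou and Kramer [10], who write out the wiretap case and state the broadcast case. They prove soft covering by Jensen's inequality and a tail estimate. For reliability they invoke the analysis of joint-typicality decoding.

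*General frameworks.* Random binning [11] and Poisson matching [12] also give wiretap codes. They too make separate estimates for decoding and for secrecy, the latter in total variation.

### What is new

The new point is that **the separate decoding analysis can be deleted**. When the Jensen estimate behind soft covering is written as a bound on mutual information, it is symmetric in the code size and the likelihood ratio; see (3) below. Read one way it gives reliability, and read the other way it gives strong secrecy.

The whole direct part (Sections 2 and 3) therefore takes about as much work as the secrecy half of the resolvability proof. It uses no typical sets, decoding thresholds, packing lemma, hashing, or conversion from total variation to mutual information. I know of no earlier proof of the theorem that dispenses with a second random-coding estimate.

The individual ingredients are known:

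- The Jensen step appears in divergence form in [6, 10]. A related Jensen step bounds the probability of correct decoding in [13].
- Moment bounds of the kind used in (5) appear in [14, 9].
- Feder and Merhav [15] bound error probability by equivocation and give a random-coding bound on equivocation.
- The chain-rule computation of the leakage is the classical weak-secrecy argument of [1, 2]. Chia and El Gamal [16, Lemma 1] run it with a typicality estimate whose error is $n\delta$. Our lemma has an exponentially small error in its place.

## 2. The information conveyed by a random code

Write $x_n\approx y_n$ if $|x_n-y_n|=O(e^{-cn})$ for some $c>0$. There is no division by $n$ in this notation.

Fix a Markov chain $T\to A\to B$ with law $p$, and put $\mu=I(A;B|T)$. Consider the following experiment.

1. Draw $\mathbf T$ i.i.d. from $p_T$.
2. Given $\mathbf T$, draw words $\mathbf A_1,\dots,\mathbf A_N$ independently from $p(\cdot|\mathbf T)$. Let $D=(\mathbf T,\mathbf A_1,\dots,\mathbf A_N)$.
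3. Choose an independent uniform $J\in[N]$, and send $\mathbf A_J$ through the memoryless channel $p_{B|A}$ to obtain $\mathbf B$.

**Lemma.** *If $\frac1n\log N\to R$, then*
$$
I(J;\mathbf B|D)\approx
\begin{cases}
\log N&\text{if }R<\mu,\\
n\mu&\text{if }R>\mu.
\end{cases}
$$

*Proof.* Put $F=I(J;\mathbf B|D)$. The triple $(\mathbf T,\mathbf A_J,\mathbf B)$ consists of $n$ independent copies of $(T,A,B)$, so
$$
F\le\log N,\qquad F\le I(J,D;\mathbf B|\mathbf T)=I(\mathbf A_J;\mathbf B|\mathbf T)=n\mu. \tag{2}
$$

For the lower bound, let $r_j=p(\mathbf B|\mathbf A_j)/p(\mathbf B|\mathbf T)$ and $r=r_J$, which is positive almost surely. Given $(J,\mathbf T,\mathbf A_J,\mathbf B)$, each unsent word still has law $p(\cdot|\mathbf T)$. Hence each $r_j$ with $j\ne J$ has conditional mean $1$. By the definition of mutual information and the conditional Jensen inequality,
$$
F=\mathbb E\log\frac{r}{\frac1N\sum_j r_j}
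\;\ge\;\mathbb E\log\frac{Nr}{r+N-1}
\;\ge\;-\mathbb E\log\Big(\frac1N+\frac1r\Big). \tag{3}
$$

Let $g(s)=\mathbb E\big[(p(B|A)/p(B|T))^s\big]$. Then $\mathbb E\,r^s=g(s)^n$, and also $\mathbb E\log r=n\mu$. For $x\ge0$ and $0<\rho\le1$ we have $\rho\log(1+x)\le\log(1+x^\rho)\le x^\rho$. So (3) gives both
$$
\log N-F\le\mathbb E\log(1+N/r)\le\tfrac1\rho\,N^{\rho}\,g(-\rho)^n, \tag{4}
$$
$$
n\mu-F\le\mathbb E\log(1+r/N)\le\tfrac1\rho\,N^{-\rho}\,g(\rho)^n. \tag{5}
$$

Near $s=0$ we have $\log g(s)=s\mu+O(s^2)$. For a small fixed $\rho$, the right side of (4) is therefore exponentially small if $R<\mu$, and that of (5) is exponentially small if $R>\mu$. Together with (2), this proves the lemma. ∎

## 3. Achievability with strong secrecy

Fix a chain $U\to V\to X\to(Y,Z)$, and suppose first that $R_0<m$ and $R_1<a-b$. Choose $R_2$ with
$$
b<R_2<a-R_1,
$$
and put $N_i=\lceil e^{nR_i}\rceil$.

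**The code.** We use the ordinary superposition code. Draw words $\mathbf U_k$, $k\in[N_0]$, independently from $p_U^n$, and call this list $C_0$. Given $C_0$, draw words $\mathbf V_{ksl}$, $s\in[N_1]$, $l\in[N_2]$, independently from $p(\cdot|\mathbf U_k)$. Let $C$ be the whole codebook.

To send $(K,S)$, Alice picks a uniform $L\in[N_2]$ and transmits $\mathbf X\sim p(\cdot|\mathbf V_{KSL})$.

**What each receiver learns.** Each row below is an instance of the lemma.

| Conclusion | $(T,A,B)$ | Rate condition |
|---|---|---|
| $I(K;\mathbf Y\mid C_0)\approx\log N_0$ | $(\text{constant},U,Y)$ | $R_0<I(U;Y)$ |
| $I(K;\mathbf Z\mid C_0)\approx\log N_0$ | $(\text{constant},U,Z)$ | $R_0<I(U;Z)$ |
| $I(S,L;\mathbf Y\mid K,C)\approx\log (N_1N_2)$ | $(U,V,Y)$ | $R_1+R_2<a$ |
| $I(S,L;\mathbf Z\mid K,C)\approx nb$ | $(U,V,Z)$ | $R_1+R_2>b$ |
| $I(L;\mathbf Z\mid K,S,C)\approx nb$ | $(U,V,Z)$ | $R_2>b$ |

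In rows 1 and 2 the $V$-words are averaged out, which leaves the memoryless channels $p_{Y|U}$ and $p_{Z|U}$.

In rows 3 and 4 we fix $K=k$, and in row 5 we fix $(K,S)=(k,s)$. Then $D$ consists of $\mathbf U_k$ and the $V$-words that can still be sent. Given $D$, the rest of $C$ is independent of the index and the output, so conditioning on it changes nothing.

**Conclusion.** Conditioning reduces entropy, so rows 1–3 give
$$
H(K,S,L|\mathbf Y,C)\le H(K|\mathbf Y,C_0)+H(S,L|\mathbf Y,K,C)\approx0,
\qquad H(K|\mathbf Z,C)\approx0.
$$
Since $S$ is independent of $(K,C)$, rows 4 and 5 give
$$
I(S;K,\mathbf Z|C)=I(S,L;\mathbf Z|K,C)-I(L;\mathbf Z|K,S,C)\approx nb-nb=0. \tag{6}
$$
These three quantities are averages over $C$. So for each $n$ we can fix a codebook in such a way that
$$
H(K,S,L|\mathbf Y)+H(K|\mathbf Z)+I(S;K,\mathbf Z)\approx0. \tag{7}
$$

The last term of (7) bounds $I(S;\mathbf Z)$. The first two terms bound the error probabilities when each receiver outputs a most probable value. Indeed, every posterior distribution $q$ satisfies
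$$
1-\max q\le-\log\max q\le H(q).
$$
Thus both the error probability and the leakage are exponentially small.

If $R_0=0$, then $K$ is constant and the condition $R_0<m$ is unnecessary. If $R_1=0$, take $S$ and $L$ constant, and the condition $R_1<a-b$ is unnecessary. Every pair in (1) is a limit of pairs now covered, which proves the direct part. ∎

## 4. The accompanying claims of [3]

This section is not needed for the theorem. It checks that the shorter proof gives up nothing.

**The leakage exponent.** Apply (2) to the first term of the difference in (6), and (5) to the second. For every $n$ and every $0<\rho\le1$,
$$
I(S;K,\mathbf Z|C)\le\frac1\rho\big[e^{-\rho R_2}g(\rho)\big]^n,
\qquad
g(\rho)=\sum_{u,v,z}p(u,v)\,\frac{p(z|v)^{1+\rho}}{p(z|u)^{\rho}}, \tag{8}
$$
where the sum is over the support. The final bound in Section 3 of [3], whose $R_1'$ is our $R_1+R_2$, has the same form with $g(\rho)$ replaced by
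$$
G(\rho)=\sum_u p(u)\sum_z\Big(\sum_v p(v|u)\,p(z|v)^{1/(1-\rho)}\Big)^{1-\rho}.
$$
Hölder's inequality gives
$$
\sum_v p(v|u)\,p(z|v)^{1+\rho}\le
\Big(\sum_v p(v|u)\,p(z|v)^{1/(1-\rho)}\Big)^{1-\rho}p(z|u)^\rho .
$$
So $g\le G$, with $\rho=1$ read as a limit, and (8) implies the bound of [3]. Exponents of the form (8) are themselves known [14, 8, 9].

The derivation of (8) holds for each fixed value of $K$. As in [3], the bound therefore allows any distribution of $K$ independent of $(S,L,C)$, and it does not require $K$ to be decodable.

**The error exponent.** Our ensemble is the ordinary superposition ensemble with optimal decoders, so every known bound on a receiver's average error probability applies to it. By Markov's inequality, some codebook has both error probability and leakage at most three times their averages.

**The full rate–equivocation region.** In [2], Bob's message of rate $R_1$ need only have equivocation rate $R_e$. The region is then given by
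$$
R_0\le m,\qquad R_0+R_1\le m+a,\qquad 0\le R_e\le\min\{R_1,a-b\}.
$$
Our code achieves this region with a part of Bob's message, of rate $R_e$, strongly secret.

By (7), Bob decodes all of $(K,S,L)$, and their rates can be arbitrarily close to $(m,a-b,b)$. If $a=b$, take $S$ constant and $R_2$ just below $a$, or $R_2=0$ if $a=0$. Round the $N_i$ to powers of two and view the indices as bit strings.

Put the common message in $K$ and the secret part in $S$. Up to an arbitrarily small loss, the remaining bits have rate $m+a-R_0-R_e\ge R_1-R_e$. They carry the rest of Bob's message, and Alice fills any unused bits at random.

**Gaussian channels.** The direct part holds verbatim with densities, provided each $g$ is finite near $0$. This is true for jointly Gaussian variables with nondegenerate channel noise, because the log-likelihood ratio is then a quadratic polynomial in a Gaussian vector.

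An average power constraint $\Gamma>\mathbb EX^2$ can also be imposed. By Markov's inequality, a codebook meets it with probability at least $1-\mathbb EX^2/\Gamma$. Restricting to such codebooks multiplies our bounds by at most a constant.

Section 4 of [3], on attaching hash functions to a prescribed code, is independent of the capacity theorem and is not treated here.

## 5. The converse

For completeness, here is the classical converse of [2], in the telescoping form used in [10]. Nothing in this section is new.

Take a sequence of reliable, weakly secret codes. Fano's inequality gives first $\log(N_0N_1)=O(n)$, and then $H(K,S|\mathbf Y)=o(n)$ and $H(K|\mathbf Z)=o(n)$. Hence
$$
I(S;\mathbf Z|K)\le I(S;\mathbf Z)+H(K|\mathbf Z)=o(n).
$$

Put $U_i=(K,Y_1^{i-1},Z_{i+1}^n)$. Expanding $I(K;\mathbf Y)$ forwards and $I(K;\mathbf Z)$ backwards by the chain rule gives
$$
\log N_0\le\min\Big\{\sum_iI(U_i;Y_i),\ \sum_iI(U_i;Z_i)\Big\}+o(n).
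$$
The numbers $t_i=I(S;Y_1^i,Z_{i+1}^n|K)$ satisfy $t_i-t_{i-1}=I(S;Y_i|U_i)-I(S;Z_i|U_i)$. Since $t_n=\log N_1-o(n)$ and $t_0=o(n)$,
$$
\log N_1=\sum_i\big[I(S;Y_i|U_i)-I(S;Z_i|U_i)\big]+o(n).
$$

Let $Q$ be uniform on $[n]$ and independent of everything else. Set
$$
U=(Q,U_Q),\qquad V=(U,S),\qquad (X,Y,Z)=(X_Q,Y_Q,Z_Q).
$$
The channel is memoryless, so $U\to V\to X\to(Y,Z)$ is a Markov chain. For this chain,
$$
\tfrac1n\log N_0\le m+o(1),\qquad \tfrac1n\log N_1\le a-b+o(1).
$$
If $a<b$, replace $V$ by $U$, which makes $a-b=0$ and preserves both inequalities. So $(R_0,R_1)$ lies in the closure of the pairs satisfying (1). This completes the proof of the theorem. ∎
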